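\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{con}{Effective B-Semiampleness Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Effective semiampleness]{On the effective semiampleness of the moduli part}
\author{Claude}
\date{Autonomous unpublished manuscript}

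\begin{abstract}
Let $f\colon (X,\Delta)\to Y$ be a klt-trivial fibration whose variation of Hodge structure is of Shimura type. We prove that a multiple of the moduli part, depending only on the rank of the variation, is base point free. As a consequence, the effective b-semiampleness conjecture holds for all smooth Calabi--Yau threefolds whose moduli space does not have Zariski dense monodromy in the symplectic group. For non-effective boundaries, we show that the conjecture fails even numerically, for elliptic fibres and moduli parts of fixed degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon (X,\Delta)\to Y$ be a fibration with log Calabi--Yau fibres. The canonical bundle formula reads
$$K_X+\Delta\sim_\Q f^*(K_Y+B_Y+M_Y),$$
where the discriminant $B_Y$ records the singular fibres and the moduli part $M_Y$ records the variation of the fibres. When $\Delta$ is effective on the general fibre, the B-Semiampleness Conjecture predicted that $M_Y$ is semiample on a suitable model of $Y$. Floris and Lazi\'c \cite{FL19} and Floris \cite{Flo21} approached it by restricting $M_Y$ to divisors and gluing sections. It was proved by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}, and a second proof is in \cite{HLSa}.

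The part of \cite[Conjecture 7.13]{PS09} which is still open asks for a uniform multiple.

\begin{con}
Let $d,r$ be positive integers. There is a positive integer $m$ with the following property. Let $f\colon (X,\Delta)\to Y$ be an lc-trivial fibration of relative dimension $d$, whose general fibre $(F,\Delta_F)$ satisfies $\Delta_F\geq0$ and $r(K_F+\Delta_F)\sim0$. If $Y$ is an Ambro model, then $mM_Y$ is Cartier and base point free.
\end{con}

The conjecture holds for $d=1$ \cite{PS09}, and for klt fibres with big boundary \cite[Corollary 7.8]{BFMT}, which form a bounded family. Among fibres which carry no polarisation of bounded degree, it is known for abelian varieties and for primitive symplectic varieties with given second Betti number \cite{EFGMS}. The Cartier index of $M_Y$ is now bounded in general \cite{OAI}, \cite[Theorem 1.6]{HLSb}. So is the rank of the Hodge structure generated by the top form of a variety with canonical singularities and trivial canonical class \cite[Theorem 1.1]{HLSb}.

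It is therefore natural to ask when a bound on this rank gives a bound on the free multiple. In this paper we study this question when the period map takes values in a Hermitian symmetric domain. The moduli part is then an automorphic line bundle, with one weight for each irreducible factor of the domain. We say that the variation is \emph{of Shimura type} if, for every $\Q$-simple factor of the group, the weights are all equal, or else the factor is anisotropic and the weights are all positive (Definition \ref{def:shimura}).

\begin{thmA}\label{A}
For every positive integer $b$ there is a positive integer $m(b)$ with the following property. Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration, where $Y$ is an Ambro model. Assume that $f$ has a variation of Shimura type of rank at most $b$. Then $m(b)M_Y$ is Cartier and base point free.

If $\Delta$ is vertical and the minimal variation of $f$ is of Shimura type, then the multiple can be chosen to depend only on $\dim X-\dim Y$.
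\end{thmA}

No bound is assumed on a polarisation of the fibres, on the discriminant of the lattice, or on the base. Domains of every type are allowed, including balls and the exceptional domains.

Calabi--Yau threefolds are not known to form a bounded family. For them the hypothesis of Theorem \ref{A} can be read off from the monodromy. In the next statement, the \emph{monodromy group} of $F$ is the identity component of the Zariski closure of the monodromy of a complete family of deformations of $F$ (Construction \ref{const:complete}).

\begin{thmA}\label{B}
There is a positive integer $m$ with the following property. Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration with $\Delta$ vertical, where $Y$ is an Ambro model. Assume that the general fibre $F$ is smooth, with $K_F\sim0$ and $H^1(F,\OO_F)=H^2(F,\OO_F)=0$, and that either
\begin{enumerate}
\item $\dim F=3$ and the monodromy group of $F$ is not $\Sp(H^3(F,\Q))$; or
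\item $\dim F=4$ and the Lie algebra of the monodromy group of $F$ has only the Hodge types $(-1,1)$, $(0,0)$, $(1,-1)$.
\end{enumerate}
Then $mM_Y$ is Cartier and base point free.
\end{thmA}

For example, case (1) contains all threefolds whose Yukawa coupling vanishes identically on the moduli space.

Our last result shows that the condition on the weights cannot be dropped from Theorem \ref{A}. It also shows that the case $d=1$ of the conjecture does not extend to non-effective boundaries, even up to numerical equivalence and with the degree of the moduli part fixed.

\begin{thmA}\label{Cex}
There are a rational number $\delta>0$ and klt-trivial fibrations $f_k\colon (X_k,\Delta_k)\to C_k$ over smooth projective curves, for $k\geq1$, such that:
\begin{enumerate}
\item the general fibre is an elliptic curve with boundary $\frac15p+\frac45p'-q$ and index $5$, and $f_k$ has a variation of weight $1$ and rank $10$;
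\item $\deg M_{C_k}=\delta$ for every $k$;
\item the gonality of $C_k$ tends to infinity.
\end{enumerate}
In particular, for every $m>0$ and all large $k$, the divisor $mM_{C_k}$ is not numerically equivalent to a base point free divisor.
\end{thmA}

These results fall short of the full conjecture. In particular they say nothing about Calabi--Yau threefolds with dense symplectic monodromy, which is the typical case. By Theorem \ref{Cex}, a proof of the conjecture has to use more about the fibres than a bound on the rank of their variation.

The idea of obtaining sections of $M_Y$ from a Baily--Borel compactification goes back to Mori and to Fujino \cite{Fuj03}. The effective results of \cite{EFGMS} are proved by mapping to a Shimura variety that does not depend on the polarisation, using Zarhin's trick and the Kuga--Satake construction. Here we let the Shimura variety vary. We use instead that its compactification is log canonical \cite{Mum77,Ale96}, together with Fujino's effective base point free theorem \cite{Fuj09}. Theorem \ref{Cex} uses a Hodge line which is not integrable in the sense of \cite{BFMT}, where Hodge-theoretic examples of such lines are given. Its fibres are flat tori with cone points, as studied by Veech \cite{Vee93}.

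The paper is organised as follows. Section \ref{sec:prel} recalls the canonical bundle formula and the results that we quote. In Section \ref{sec:shim} we prove uniform freeness for variations of Shimura type. In Section \ref{sec:mon} we study the monodromy of complete families. Section \ref{sec:ex} constructs the family behind Theorem \ref{Cex}. The three theorems are proved in Section \ref{sec:main}.

\section{Preliminary results}\label{sec:prel}

All varieties are defined over $\C$. The boundary of a pair is a $\Q$-divisor, which may have negative coefficients.

\subsection{Canonical bundle formula}

A \emph{klt-trivial fibration} is a morphism with connected fibres $f\colon(X,\Delta)\to Y$ between normal projective varieties, which is surjective and satisfies the following conditions:
\begin{itemize}
\item $K_X+\Delta$ is $\Q$-linearly equivalent to a pullback from $Y$;
\item the general fibre $(F,\Delta_F)$ is klt;
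\item $h^0(F',\lceil-\Delta_{F'}\rceil)=1$ on a crepant log resolution $(F',\Delta_{F'})$ of $(F,\Delta_F)$.
\end{itemize}
The \emph{index} is the least $r>0$ with $r(K_F+\Delta_F)\sim0$.

For a prime divisor $P\subseteq Y$, let $\gamma_P$ be the log canonical threshold of $f^*P$ over the generic point of $P$, and set $B_Y=\sum(1-\gamma_P)P$. There is $\varphi\in\C(X)$ such that
$$K_X+\Delta+\tfrac1r\ddiv\varphi=f^*(K_Y+B_Y+M_Y),$$
and this equality defines the moduli part $M_Y$. Up to $\Q$-linear equivalence, $M_Y$ depends only on the generic fibre and its boundary.

By \cite[Theorem 0.2, Proposition 5.5]{Amb04}, after a birational base change $M_Y$ is nef, and $M_{Y'}=\tau^*M_Y$ for every surjective generically finite morphism $\tau\colon Y'\to Y$. Such a $Y$ is called an \emph{Ambro model}.

\subsection{The moduli part as a Hodge line}

\begin{dfn}
A \emph{marked variation} $(V,L)$ on a smooth quasi-projective variety $U$ consists of a polarised integral variation of Hodge structure $V$, an action of a finite cyclic group $\mu$ on $V$, and a $\mu$-eigenbundle $L$ of rank one in the smallest non-zero piece of the Hodge filtration.
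\end{dfn}

Assume that the local monodromies along a simple normal crossings boundary of $U$ are unipotent. We denote by $\overline L$ the Schmid extension of $L$. It is the unique extension for which the Hodge norms of the local generators, and their inverses, grow at most like powers of logarithms. It commutes with pullback \cite{Sch73}.

Let $f$ be a klt-trivial fibration of relative dimension $d$. Let $h\colon \widetilde X\to Y$ be a resolution of the cyclic cover of $X$ defined by $\sqrt[r]\varphi$. Over a dense open set $U\subseteq Y$, the function $\sqrt[r]\varphi$ determines a relative $d$-form $\omega$ on $\widetilde X$. This form spans a $\mu_r$-eigenbundle $L$ of $F^dR^dh_*\C$.

\begin{dfn}
A \emph{variation of $f$} is a marked variation $(V,L)$, where $V$ is a $\mu_r$-stable subvariation of $R^dh_*\Q|_U$ containing $L$, with the induced lattice. The smallest one is the \emph{minimal variation} of $f$.
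\end{dfn}

\begin{lem}\label{lem:hodge}
Let $Y$ be an Ambro model and let $(V,L)$ be a variation of $f$. Let $\tau\colon Y'\to Y$ be surjective and generically finite, with $Y'$ smooth and projective. Assume that $Y'\setminus\tau^{-1}U$ has simple normal crossings and that $\tau^*V$ has unipotent local monodromies. Then $\tau^*M_Y$ is the divisor of $\tau^*\omega$ as a rational section of $\overline{\tau^*L}$.
\end{lem}

\begin{proof}
After a further base change which makes $h$ semistable in codimension one, this is \cite[Lemma 5.2]{Amb04}. Both divisors commute with that base change, and pullback is injective on $\Q$-Cartier divisors.
\end{proof}

\subsection{Uniform bounds}

We use the following two theorems.

\begin{thm}[{\cite[Theorem 1.1]{HLSb}}]\label{thm:rank}
For every $d$ there is an integer $B_d$ with the following property. Let $F$ be a projective variety of dimension $d$ with canonical singularities and $K_F\sim0$, and let $F'$ be a resolution. Then the smallest rational Hodge substructure of $H^d(F',\Q)$ containing $H^{d,0}(F')$ has rank at most $B_d$.
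\end{thm}

\begin{thm}[\cite{Fuj09}]\label{thm:fujino}
For every $n$ there is a positive integer $m_0(n)$ with the following property. Let $(S,\Theta)$ be a projective log canonical pair of dimension at most $n$, with $\Theta\geq0$. Let $A$ be a nef Cartier divisor such that $2A-(K_S+\Theta)$ is ample. Then $m_0(n)A$ is base point free.
\end{thm}

We also need the classical description of the Baily--Borel compactification.

\begin{thm}\label{thm:bb}
Let $S=\Gamma\backslash D$ be the quotient of a Hermitian symmetric domain by a neat arithmetic group. Let $S^*$ be its Baily--Borel compactification, and let $\Theta$ be the divisorial part of $S^*\setminus S$.
\begin{enumerate}
\item The divisor $K_{S^*}+\Theta$ is Cartier and ample. Its pullback to a smooth toroidal compactification is the logarithmic canonical divisor. In particular $(S^*,\Theta)$ is log canonical.
\item For the invariant metric, the norms of the local generators of this pullback, and their inverses, grow at most like powers of logarithms.
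\item Let $Y'$ be smooth and projective and let $U'\subseteq Y'$ be the complement of a simple normal crossings divisor. Then every holomorphic map $U'\to S$ extends to a morphism $Y'\to S^*$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Theorem 3.1, Proposition 3.4]{Mum77}; see also \cite{Ale96}. Part (3) is \cite{Bor72}.

\section{Variations of Shimura type}\label{sec:shim}

Throughout this section $(V,L)$ is a marked variation of rank at most $b$ on $U$, with polarisation $Q$. We fix a point $u\in U$.

\begin{dfn}
A \emph{Hermitian envelope} of $(V,L)$ is a connected semisimple $\Q$-subgroup $G\subseteq\GL(V_u)$, preserving $Q$ and commuting with $\mu$, such that:
\begin{itemize}
\item[(H1)] $G(\Q)$ contains a subgroup of finite index of the monodromy group;
\item[(H2)] its Lie algebra $\g\subseteq\End(V_u)$ is a Hodge substructure with only the types $(-1,1)$, $(0,0)$, $(1,-1)$;
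\item[(H3)] on the universal cover of $U$, the period map takes values in the orbit $D=G(\R)^+\cdot F^\bullet_u$.
\end{itemize}
\end{dfn}

\begin{rem}\label{rem:andre}
Let $G$ be the identity component of the Zariski closure of the monodromy. By \cite[4.2]{Del71}, \cite{And92} and \cite[III.A]{GGK}, the group $G$ is semisimple, $\g$ is a Hodge substructure, and (H1) and (H3) hold. Thus $G$ is a Hermitian envelope as soon as $\g$ has only the three types in (H2).
\end{rem}

Let $G$ be a Hermitian envelope. The Weil operator induces a Cartan involution of $G_\R$, so $D$ is a Hermitian symmetric domain. We write $D=\prod_\sigma D_\sigma$, where $\sigma$ runs over the non-compact simple factors $G_\sigma$ of $G_\R$. The compact dual is $\check D=G_\C/P=\prod\check D_\sigma$, where $P$ is the stabiliser of $F_u^\bullet$.

Since $G$ commutes with $\mu$, the group $P$ preserves $L_u$. Hence $L_u$ defines a homogeneous line bundle $\mathcal L\subseteq V_u\otimes\OO_{\check D}$, whose pullback by the period map is $L$.

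Each $\check D_\sigma$ is a Fano manifold with Picard group $\Z$. Its canonical bundle is $\kappa_\sigma=\OO(-c_\sigma)$, where
$$1\leq c_\sigma\leq\dim \check D_\sigma+1\leq b^2.$$
As $\mathcal L^{-1}$ is globally generated, we have $\mathcal L|_{\check D_\sigma}=\OO(-k_\sigma)$ with $k_\sigma\geq0$. We call $a_\sigma=k_\sigma/c_\sigma$ the \emph{weight} at $\sigma$.

\begin{dfn}\label{def:shimura}
The marked variation $(V,L)$ is \emph{of Shimura type} if it has a Hermitian envelope $G$ such that every $\Q$-simple factor $G_i$ of $G$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] the weights at the non-compact factors of $G_{i,\R}$ are all equal;
\item[(b)] $G_i$ is anisotropic over $\Q$, and these weights are all positive.
\end{itemize}
\end{dfn}

This property is preserved by pullback along any morphism.

\begin{pro}\label{pro:free}
There is a positive integer $n(b)$ with the following property. Let $(V,L)$ be of Shimura type. Let $U'\to U$ be the connected \'etale cover defined by the kernel of the monodromy on $V_\Z/3V_\Z$, and let $Y'$ be a smooth projective compactification of $U'$ with simple normal crossings boundary. Then the pullback $(V',L')$ has unipotent local monodromies, and $\overline{L'}^{\otimes n(b)}$ is globally generated on $Y'$.
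\end{pro}

\begin{proof}
\emph{Step 1. The arithmetic quotients.}
The principal congruence subgroup of level $3$ in $\GL(V_{u,\Z})$ is neat, and it contains the monodromy group $\Gamma'$ of $V'$. The local monodromies are quasi-unipotent, hence unipotent.

Let $\gamma\in\Gamma'$. By neatness, the Zariski closure of $\langle\gamma\rangle$ is connected. It therefore equals the Zariski closure of $\langle\gamma^j\rangle$ for every $j>0$. By (H1) we get $\gamma\in G(\Q)$. Moreover $\gamma$ normalises $G(\R)^+$, and $\gamma F^\bullet_u\in D$ by (H3). Thus $\gamma D=D$.

Let $\Gamma\supseteq\Gamma'$ be the group of all elements of $G(\Q)$ of level $3$ which preserve $D$. For a $\Q$-simple factor $G_i$, let $D_i$ be the product of the $D_\sigma$ which belong to $G_i$. We ignore the factors for which $D_i$ is a point. The image $\Gamma_i$ of $\Gamma$ in $G_i^{\rm ad}(\Q)$ is neat and arithmetic. Set $S_i=\Gamma_i\backslash D_i$. By Theorem \ref{thm:bb}(3), the period map induces morphisms
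$$\phi_i\colon Y'\longrightarrow S_i^*,\qquad \phi_i(U')\subseteq S_i.$$

\medskip
\emph{Step 2. Comparison of the line bundles.}
Set $N=(b^2)!$, so that every $Na_\sigma$ is an integer. The character group of $P$ is torsion free, because $P$ is connected. It injects into $\operatorname{Pic}(\check D)$, because $G$ is semisimple. We therefore have a $G_\C$-equivariant isomorphism
\begin{equation}\label{eq:iso}
\mathcal L^{\otimes N}\cong\bigotimes_\sigma\kappa_\sigma^{\otimes Na_\sigma}.
\end{equation}
If $\sigma$ belongs to $G_i$, then $\kappa_\sigma$ is equivariant for $G_i^{\rm ad}$, so it descends to $S_i$. Let $A_i$ be the tensor product of the $\kappa_\sigma^{\otimes Na_\sigma}$ over these $\sigma$.

In case (a), $A_i$ is a non-negative power of the canonical bundle of $S_i$. We extend it to $S_i^*$ as the same multiple of $K_{S_i^*}+\Theta_i$. In case (b), $S_i$ is compact and $S_i=S_i^*$.

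The isomorphism \eqref{eq:iso} descends to $U'$. Both sides carry $G(\R)^+$-invariant metrics on $D$, so it is an isometry up to a constant. At the generic point of a boundary divisor of $Y'$, the rational map from $Y'$ to a toroidal compactification of $S_i$ is a morphism. By Theorem \ref{thm:bb}(2), the local generators of $\bigotimes\phi_i^*A_i$ satisfy there the growth condition which characterises the Schmid extension. Hence the isomorphism extends in codimension one. Since $Y'$ is smooth, we obtain
\begin{equation}\label{eq:ext}
\overline{L'}^{\otimes N}\cong\bigotimes_i\phi_i^*A_i .
\end{equation}

\medskip
\emph{Step 3. Freeness.}
We have $\dim S_i\leq b^2$. Set $m_0=m_0(b^2)$.

In case (a), apply Theorem \ref{thm:fujino} to $(S_i^*,\Theta_i)$ with $A=K_{S_i^*}+\Theta_i$. It shows that $m_0A$ is base point free, and hence so is $A_i^{\otimes m_0}$.

In case (b), every $\kappa_\sigma$ has semipositive curvature on $S_i$, and the product of the $\kappa_\sigma$ is the ample canonical bundle. Since $Na_\sigma\geq1$, the divisor $A_i-K_{S_i}$ is nef. Thus $A_i$ and $2A_i-K_{S_i}$ are ample, and $A_i^{\otimes m_0}$ is base point free by Theorem \ref{thm:fujino}.

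By \eqref{eq:ext} we can take $n(b)=Nm_0$.
\end{proof}

The next lemma gives a criterion for condition (a).

\begin{lem}\label{lem:equal}
Let $G$ be a Hermitian envelope of $(V,L)$, and let $E\subseteq V_{u,\C}$ be the $G_\C$-submodule generated by $L_u$. Assume that every non-compact factor $G_\sigma$ acts trivially on $V_{u,\C}/(E+\overline E)$. Then $(V,L)$ is of Shimura type.
\end{lem}

\begin{proof}
The line $L_u$ is stable under a parabolic subgroup, so $E$ is irreducible. It is graded by the Hodge decomposition, since $\g$ is graded. The invariant Hermitian form attached to $Q$ is definite on each graded piece, so it is non-degenerate on $E$. Therefore $\overline E\cong E^\vee$.

Write $E$ as a tensor product of irreducible representations of the simple factors of $\g_\C$, and let $E_\sigma$ be the factor corresponding to $\sigma$. Since $G$ acts faithfully on $V_u$, the assumption implies that $E_\sigma$ is non-trivial for every non-compact $\sigma$. The closed orbit in $\mathbb P(E_\sigma)$, with its hyperplane bundle, is $(\check D_\sigma,\OO(k_\sigma))$. This polarised variety determines $a_\sigma$. It is unchanged up to isomorphism if $E_\sigma$ is replaced by its dual, because the two representations differ by an automorphism of the Lie algebra.

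Let $\sigma$ and $\sigma'$ be non-compact factors of the same $\Q$-simple factor. There is an automorphism $\alpha$ of the field $\C$ which maps $G_{\sigma,\C}$ to $G_{\sigma',\C}$. Then $\alpha(E)$ is an irreducible submodule of $V_{u,\C}$ on which $G_{\sigma'}$ acts non-trivially. By assumption it is isomorphic to $E$ or to $E^\vee$. So $(\check D_{\sigma'},\OO(k_{\sigma'}))$ is the conjugate of $(\check D_\sigma,\OO(k_\sigma))$ by $\alpha$. Hence $a_\sigma=a_{\sigma'}$.
\end{proof}

\section{Monodromy of complete families}\label{sec:mon}

\begin{const}\label{const:complete}
Let $F$ be a smooth projective variety of dimension $d\geq3$ with $K_F\sim0$ and $H^1(F,\OO_F)=H^2(F,\OO_F)=0$. Embed $F$ by a complete very ample linear system. In the Hilbert scheme, consider the open set of smooth varieties with these properties embedded by a complete linear system. Let $T$ be its connected component containing $u=[F]$.

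By the Bogomolov--Tian--Todorov theorem, Kodaira vanishing and $H^2(F,\OO_F)=0$, the variety $T$ is smooth and its Kodaira--Spencer maps are surjective.

Let $V_T$ be the smallest subvariation of the middle cohomology over $T$ which contains $L_T=H^{d,0}$. At a very general point, its fibre is the smallest Hodge substructure containing $H^{d,0}$. Thus $V_T$ has rank at most $B_d$ by Theorem \ref{thm:rank}. The \emph{monodromy group} $G$ of $F$ is the identity component of the Zariski closure of the monodromy of $V_T$.
\end{const}

Write $\g^{k}=\g^{k,-k}$, and let $\Omega$ span $H^{d,0}(F)$. By Remark \ref{rem:andre} and Griffiths transversality, the differential of the period map takes values in $\g^{-1}$. Contraction with $\Omega$ identifies $H^1(F,T_F)$ with $H^{d-1,1}(F)$. Therefore
\begin{equation}\label{eq:ks}
\g^{-1}\Omega=H^{d-1,1}(F).
\end{equation}
Let $E$ be the $G_\C$-module generated by $\Omega$. As in Lemma \ref{lem:equal}, it is irreducible. By \eqref{eq:ks} it contains $H^{d,0}\oplus H^{d-1,1}$.

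\begin{lem}\label{lem:dich}
Let $d=3$. Then either $G=\Sp(H^3(F,\Q))$, or $\g^k=0$ for $|k|\geq2$.
\end{lem}

\begin{proof}
Set $H=H^3(F,\C)$. We have $H=E+\overline E$, since $E\supseteq F^2H$.

Assume first that $E\neq H$. By irreducibility $E\cap\overline E=0$. Hence $E=H^{3,0}\oplus H^{2,1}$ and $\overline E=H^{1,2}\oplus H^{0,3}$. An element of $\g^k$ with $|k|\geq2$ preserves both subspaces, so it vanishes on both, and it is zero.

Assume now that $E=H$, and that $\g^{-2}\neq0$ or $\g^{-3}\neq0$. We show that $\g^{-3}\neq0$ in both cases. Let $0\neq x\in\g^{-2}$. Its two components $H^{3,0}\to H^{1,2}$ and $H^{2,1}\to H^{0,3}$ are adjoint up to sign for the symplectic form $Q$, so $x\Omega\neq0$. By \eqref{eq:ks} there is $y\in\g^{-1}$ with $Q(x\Omega,y\Omega)\neq0$. Then
$$Q([x,y]\Omega,\Omega)=-Q(y\Omega,x\Omega)+Q(x\Omega,y\Omega)=2Q(x\Omega,y\Omega)\neq0 .$$
So $[x,y]$ is a non-zero element of $\g^{-3}$.

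A non-zero element of $\g^{-3}$ is nilpotent of rank one. Thus $G_\C$ is a connected irreducible subgroup of $\Sp(H)$ which contains a transvection. By the theorem of Kazhdan and Margulis, in the form of \cite[Theorem 1.5]{Kat90}, it is equal to $\Sp(H)$.
\end{proof}

\begin{pro}\label{pro:cy}
Assume that $F$ satisfies \textup{(1)} or \textup{(2)} of Theorem \ref{B}. Then $(V_T,L_T)$ is of Shimura type.
\end{pro}

\begin{proof}
We have $\g^k=0$ for $|k|\geq2$, by Lemma \ref{lem:dich} if $d=3$ and by assumption if $d=4$. By Remark \ref{rem:andre}, the group $G$ is a Hermitian envelope.

By \eqref{eq:ks}, the quotient $V_{T,u,\C}/(E+\overline E)$ is zero if $d=3$, and it has type $(2,2)$ if $d=4$. So $\g^{1}$ and $\g^{-1}$ act trivially on it. These two subspaces generate the complexified Lie algebras of the non-compact factors. We conclude by Lemma \ref{lem:equal}.
\end{proof}

\begin{rem}
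Let $d=3$ and assume that the Yukawa coupling vanishes on $T$. Then $F^2V_T$ is a flat subbundle. The monodromy is therefore reducible over $\C$, and $G\neq\Sp(H^3(F,\Q))$.
\end{rem}

\section{Elliptic curves with a non-effective boundary}\label{sec:ex}

\begin{const}\label{const:ex}
Let $\pi\colon\mathcal E\to T_0$ be a non-isotrivial semistable elliptic surface over a smooth projective curve, with zero section $O$. Let $S_0\subseteq\mathcal E$ be the identity component of the smooth locus of $\pi$. Consider the projection
$$g\colon X_0=\mathcal E\times_{T_0}S_0\longrightarrow S_0,\qquad (z,t)\longmapsto t,$$
and its sections $\Sigma_n=\{z=nt\}$. Set
$$\Delta_1=\tfrac15\Sigma_4+\tfrac45\Sigma_{-1}-\Sigma_0,\qquad
\Delta_2=\tfrac25\Sigma_4+\tfrac35\Sigma_{-1}-\Sigma_1 .$$
On every fibre of $g$, the divisor $5\Delta_j$ lies in the identity component, has degree zero, and has sum zero in the group law. It is therefore trivial on every fibre. Hence there are $\Q$-divisors $D_j$ on $S_0$ with
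$$K_{X_0/S_0}+\Delta_j\sim_\Q g^*D_j .$$

On the general fibre the coefficients of $\Delta_j$ are less than $1$. The divisor $\lceil-\Delta_j\rceil$ is a single point, so it has $h^0=1$. Thus each $\Delta_j$ defines a klt-trivial fibration of index $5$ over any projective model of $S_0$. We fix a birational morphism $S\to\mathcal E$ from a smooth projective surface which is an Ambro model for both fibrations. We denote by $M_1$ and $M_2$ their moduli parts on $S$.
\end{const}

The two fibrations have the same cyclic cover. Indeed, on the generic fibre let $y^5=\varphi$, where $\ddiv\varphi=5\Delta_1$. The divisor $2\Delta_1-\Delta_2=\Sigma_{-1}+\Sigma_1-2\Sigma_0$ is the divisor of a function $\psi$. The forms $dz/y$ and $\psi\,dz/y^2$ have divisors $-\Delta_1$ and $-\Delta_2$.

The cover is totally ramified over two points, so it has genus $5$. Let $V_1$ and $V_2$ be the eigenspaces of its first cohomology which contain these two forms. They are Galois conjugate local systems on a dense open set $U\subseteq S$. They have rank $2$, because a twice punctured elliptic curve has Euler characteristic $-2$. The $(1,0)$-part of $V_j$ is a line bundle $L_j$, which computes $M_j$ as in Lemma \ref{lem:hodge}.

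\begin{lem}\label{lem:indep}
The classes of $M_1$ and $M_2$ in $N^1(S)_\Q$ are linearly independent, and $M_1^2=0$.
\end{lem}

\begin{proof}
Every fibre of $g$ is reduced and nodal. The positive part of $\Delta_j$ restricts to it as an effective divisor of degree one, supported in the smooth locus. These properties are preserved by base change. By inversion of adjunction, the discriminant vanishes on every model over $S_0$. Hence, over $S_0$, the divisor $M_j$ is $\Q$-linearly equivalent to the pullback of $D_j$.

We compute the degree of $D_j$ on two complete curves in $S_0$. Let $E_0$ be a smooth fibre of $\pi$. Then $g^{-1}E_0=E_0\times E_0$, and $\Sigma_n$ has degree $n^2$ on a constant section $\{z=c\}$. Therefore
$$D_1\cdot E_0=\tfrac{16}5+\tfrac45=4,\qquad D_2\cdot E_0=\tfrac{32}5+\tfrac35-1=6 .$$
Over $O$, all the $\Sigma_n$ restrict to the zero section of $\mathcal E$, so both $\Delta_j$ restrict to $0$. Therefore
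$$D_1\cdot O=D_2\cdot O=\deg\pi_*\omega_{\mathcal E/T_0}>0 .$$
Intersecting $M_1$ and $M_2$ with curves in $S$ which dominate $E_0$ and $O$ proves the independence.

Now pass to a generically finite cover of $S$ on which the local monodromies are unipotent. The Deligne extension of $V_1$ has nilpotent residues, so its rational Chern classes vanish \cite[Appendix B]{EV86}. It is an extension of a line bundle by $\overline{L_1}$. Since $c_1=0$, the quotient has class $-c_1(\overline{L_1})$. Since $c_2=0$, we get $c_1(\overline{L_1})^2=0$. By Lemma \ref{lem:hodge}, $M_1^2=0$.
\end{proof}

\begin{lem}\label{lem:nofib}
The divisor $M_1$ has positive degree on the fibres of every surjective morphism $S\to\mathbb P^1$.
\end{lem}

\begin{proof}
Assume the contrary, and let $R$ be a connected component of a general fibre. Then $R^2=0$, and $M_1\cdot R=0$ because $M_1$ is nef.

The Hodge metric of $L_1$ on $R\cap U$ has semipositive curvature, with integral $M_1\cdot R=0$. By Griffiths' curvature formula, $L_1$ is a flat subbundle of $V_1$ on $R\cap U$. Its orthogonal complement is flat as well. By \cite[Corollaire 4.2.8]{Del71}, a complex local subsystem of rank one in the cohomology of a smooth projective family has finite monodromy. Thus $V_1|_{R\cap U}$ has finite monodromy.

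The same holds for its Galois conjugate $V_2$. Hence $V_2$ becomes a constant variation on a finite cover of $R\cap U$, and $M_2\cdot R=0$.

The divisors $M_1$ and $M_2$ are nef and orthogonal to the non-zero class $R$, and $R^2=0$. By the Hodge index theorem both are numerically proportional to $R$. This contradicts Lemma \ref{lem:indep}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(V,L)$ be a variation of $f$ of Shimura type and of rank at most $b$. Let $U'$ and $Y'$ be as in Proposition \ref{pro:free}. We choose $Y'$ so that $U'\to U$ extends to a morphism $\tau\colon Y'\to Y$. The degree $e$ of $\tau$ divides $|\GL_b(\Z/3\Z)|$. By Lemma \ref{lem:hodge} and Proposition \ref{pro:free}, the divisor $n(b)\tau^*M_Y$ is Cartier and base point free.

Fix $y\in Y$. The morphism defined by $n(b)\tau^*M_Y$ contracts each of the finitely many connected components of $\tau^{-1}(y)$. Hence there is $s\in\C(Y')$ such that
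$$Z=\ddiv s+n(b)\tau^*M_Y$$
is an effective integral divisor which is disjoint from $\tau^{-1}(y)$. Pushing forward, we get
$$\tau_*Z=\ddiv\Nm(s)+e\,n(b)M_Y .$$
The left-hand side is an effective integral divisor whose support does not contain $y$. So $e\,n(b)M_Y$ is Cartier at $y$ and has no base point there. We can therefore take
$$m(b)=n(b)\,|\GL_b(\Z/3\Z)|.$$

Assume that $\Delta$ is vertical. Then the cyclic cover of the general fibre is its index one cover, which has canonical singularities and trivial canonical class. At a very general point, the minimal variation is the smallest Hodge substructure containing the top form. By Theorem \ref{thm:rank}, its rank is at most $B_d$, where $d=\dim X-\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $d=\dim F$. Over a dense open set $U\subseteq Y$ the morphism $f$ is smooth. After shrinking $U$, we choose a relatively very ample line bundle and a basis of its direct image. They define a morphism $U\to T$, with $T$ as in Construction \ref{const:complete}.

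The pullback of $(V_T,L_T)$ is a variation of $f$ of rank at most $B_d$. It is of Shimura type by Proposition \ref{pro:cy}. By Theorem \ref{A} we can take $m=m(\max\{B_3,B_4\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cex}]
We use the notation of Construction \ref{const:ex}. Choose $n>0$ such that $nM_1$ is Cartier, and let $A$ be a very ample divisor on $S$. Since $M_1$ is nef, Kodaira vanishing and Castelnuovo--Mumford regularity show that $K_S+3A+knM_1$ is base point free for every $k\geq0$. Hence
$$H_k=K_S+4A+knM_1$$
is very ample.

Let $C_k\in|H_k|$ be a general member. Let $f_k$ be the klt-trivial fibration over $C_k$ induced by the first boundary of Construction \ref{const:ex}. It satisfies (1), the variation being the first cohomology of the cover of genus $5$. Since the Schmid extension commutes with pullback, the moduli part of $f_k$ is $\Q$-linearly equivalent to $M_1|_{C_k}$.

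By Lemma \ref{lem:indep} we have $M_1^2=0$ and $M_1\not\equiv0$. Therefore
$$\deg M_{C_k}=M_1\cdot H_0=:\delta>0,\qquad C_k^2=H_0^2+2kn\delta .$$
This proves (2).

Let $C_k\to\mathbb P^1$ be a morphism of degree $e\geq1$, and assume that $e<k$ and $(e+1)^2<C_k^2$. By Serrano's extension theorem \cite[Theorem 3.1]{Ser87}, the second inequality implies that the morphism extends to $S$. Let $R$ be a fibre of the extension. Then
$$k>e=R\cdot H_0+k\,(R\cdot nM_1).$$
Both intersection numbers are non-negative integers, so $R\cdot M_1=0$. This contradicts Lemma \ref{lem:nofib}. The gonality of $C_k$ is therefore at least $\min\{k,\sqrt{C_k^2}-1\}$, which proves (3).

Finally, a base point free divisor numerically equivalent to $mM_{C_k}$ gives a morphism $C_k\to\mathbb P^1$ of degree $m\delta$. For fixed $m$, this is impossible when $k$ is large.
\end{proof}

\end{document}
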